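# Birkhoff sections of stable Hamiltonian structures from closed one-forms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a new proof of the main theorem of Cardona and Rechtman on broken books and Birkhoff sections of stable Hamiltonian structures. We glue closed one-forms instead of surfaces. A rescaling estimate then replaces their helix boxes, and two linear equations replace their lattice arithmetic. The form we construct survives perturbation, which improves their $C^2$-neighbourhoods to $C^1$-neighbourhoods. We also prove the density statement without a constant-slope assumption used in the published argument.

## 1. Statement and previous work

Let $M$ be a closed connected oriented 3-manifold, and let $T^2=\mathbb R^2/\mathbb Z^2$. Objects are smooth unless stated otherwise. A *stable Hamiltonian structure* (SHS) is a pair $(\lambda,\omega)$ with
$$\lambda\wedge\omega>0,\qquad d\omega=0,\qquad d\lambda=f\omega$$
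for some function $f$. Its Reeb field $X$ is defined by $\lambda(X)=1$ and $\iota_X\omega=0$.

An *integrable region* is a domain $T^2\times[0,1]$ with coordinates $(z,t)$, $z=(x,y)$, in which
$$\lambda=g(t)\cdot dz+g_3(t)\,dt,\qquad \omega=dt\wedge h(t)\cdot dz .$$
There $g'=fh$, and $X=v(t)\in\mathbb R^2$ is constant on each torus, with $h\cdot v=0$ and $g\cdot v=1$. Replacing $z$ by $z+\int g_3v\,dt$, we always take $g_3=0$. The *slope* $\vartheta(t)$ is a continuous argument of $v(t)$. A torus is *twisting* if $\vartheta'\ne0$ on it.

A *structural decomposition* consists of a compact invariant 3-dimensional submanifold $N=N_c\sqcup N_0$ and finitely many disjoint integrable regions $U_i$. Any of these may be absent, and their interiors must cover $M$. One requires that:

- $f\neq0$ on $N_c$;
- $N_0$ carries a closed 1-form that does not vanish on $X$;
- $U_i\setminus N=T^2\times(a_i,b_i)$ with $0<a_i<b_i<1$, and $f'\neq0$ there.

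Let $\mathcal B$ be the set of SHS having a structural decomposition in which all periodic orbits in $N_c$ are nondegenerate and the slope is nonconstant in each $U_i$. For $\mathcal B_s\subset\mathcal B$ one requires *strong* nondegeneracy in $N_c$: stable and unstable manifolds of periodic orbits must also meet transversally.

A *Birkhoff section* is an immersed compact surface that meets every orbit in bounded time, whose interior is embedded and transverse to $X$, and whose boundary covers periodic orbits.

A *broken book supporting $X$* is a link $K=K_r\sqcup K_b$ of periodic orbits, the *binding*, together with a foliation of $M\setminus K$ transverse to $X$. The leaves are properly embedded, and are interiors of compact surfaces with boundary on $K$. On a small disc transverse to $K_r$ the foliation is radial. On a small disc transverse to $K_b$, four radial sectors alternate with four sectors foliated by hyperbolas. Boundary and binding may be empty.

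**Theorem.**

**(a)** *The Reeb field of every SHS in a $C^1$-neighbourhood of $\mathcal B$ is supported by a broken book.*

**(b)** *The Reeb field of every SHS in a $C^1$-neighbourhood of $\mathcal B_s$ has a Birkhoff section.*

**(c)** *$\mathcal B_s$ is $C^1$-dense among all SHS.*

The $C^1$-topology refers to both $\lambda$ and $\omega$.

**Previous work.** For contact forms, broken books were constructed by Colin, Dehornoy and Rechtman [CDR]. Generic Birkhoff sections were obtained by Contreras and Mazzucchelli [CM] and by Colin, Dehornoy, Hryniewicz and Rechtman [CDHR]. The structure theory of SHS is due to Cieliebak and Volkov [CV].

With $C^2$-neighbourhoods in (a) and (b), the theorem is Theorem A of Cardona and Rechtman [CR]. I know of no other proof. Kuang [K] gave a further geometric construction of sections for flows foliated by tori.

**What is new.** Like [CR], we quote the theorems for closed contact manifolds and glue across the integrable regions. We use no result of [CR].

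1. The helix boxes and their concatenation [CR, §5.1] are replaced by two short lemmas (§3).
2. One closed form yields the whole foliation and its stability. We do not need the procedure of [CDR] for rebuilding a book from glued pages, the openness theorems of [CDR, CDHR], or the persistence of integrable regions [CV, Theorem 3.7].
3. The neighbourhoods in (a) and (b) are $C^1$-neighbourhoods.

Parts (a) and (b) are proved in §§2–4.

Part (c) needs a comment. The proof in [CR, §6.1] applies the Kupka–Smale theorem in $N_c$, using that the slope is constant and irrational near $\partial N_c$. The structure theorem does not provide this, and a $C^1$-small $T^2$-invariant perturbation cannot produce it near a twisting torus. Section 6 is needed only to remove this assumption. It is longer than the paragraph it replaces and uses further standard tools. I do not claim the refinement in [CR, Theorem 6.1], where $\omega$ is approximated in $C^\infty$.

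## 2. Book forms

Describing sections by closed one-forms goes back to Schwartzman and Fried [S, F]. We add a local model for broken binding.

For a link $K$, let $M_K$ be the blow-up that replaces each component by its torus of normal directions. In transverse polar coordinates $(r,\phi)$ this torus is $\{r=0\}$, and its $\phi$-circles are the *meridians*. A vector field $Y$ tangent to $K$ lifts smoothly to $M_K$, and $(Yr)/r$ is smooth there. A $C^1$-small change of $Y$, among fields tangent to $K$, changes both by a $C^0$-small amount.

Fix two smooth functions on $\mathbb R$:

- $\psi$, with $\psi=0$ for $u\le-\frac14$, $\psi=1$ for $u\ge\frac14$, and $\psi'>0$ in between;
- $\kappa$, with $\kappa(u)=u-\frac12\operatorname{sign}u$ for $|u|\ge\frac18$.

Given coordinates $(x_1,x_2)$ transverse to a periodic orbit, defined up to a common sign, put
$$u=(x_1^2-x_2^2)/r^2=\cos2\phi,\qquad H=r^2\kappa(u).$$
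Thus $H=\frac12(x_1^2-3x_2^2)$ for $u\ge\frac18$, and $H=\frac12(3x_1^2-x_2^2)$ for $u\le-\frac18$. Consider the following conditions on $\{r=0\}$:
$$Xu>0\ \text{ where }|u|\le\tfrac14,\qquad r^{-2}XH>0\ \text{ where }|u|\ge\tfrac18. \tag{1}$$
They hold at a hyperbolic orbit in Floquet coordinates. There the linearized flow is $\dot x_1=cx_1$, $\dot x_2=-cx_2$ with $c>0$, so $\dot u=2c(1-u^2)$, and $\dot H\ge cr^2$ for $|u|\ge\frac18$.

**Definition.** A *book form* for $X$, with binding a link $K=K_r\sqcup K_b$ of periodic orbits, is a closed 1-form $\eta$ on $M_K$ with rational periods such that:

- **(B1)** $\eta(X)>0$, except on the tori over $K_b$;
- **(B2)** $\eta(\partial_\phi)\ne0$ on the tori over $K_r$;
- **(B3)** near each torus over $K_b$ there are coordinates satisfying (1) in which $\eta=n\,d\psi(u)+\varepsilon\,dH$, where $\varepsilon>0$ and $n$ is a positive constant on each quadrant.

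We use the same definition on invariant domains containing $K$ in their interior.

**Lemma 1.** *Let $\eta$ be a book form for $X$ on $M$.*

*(i) Its kernel defines a broken book supporting $X$. If $K_b=\emptyset$, then $X$ has a Birkhoff section.*

*(ii) It is a book form for every $Y$ tangent to $K$ and sufficiently $C^1$-close to $X$.*

*Proof.* (i) A positive multiple of $\eta$ is $d\theta$ for a map $\theta:M_K\to\mathbb R/\mathbb Z$. Its level sets in $M\setminus K$ are properly embedded and transverse to $X$. By (B2) they arrive radially at $K_r$, with boundary covering it. If $K_b=\emptyset$, then $X\theta$ has a positive lower bound, so a level set is a Birkhoff section.

Near $K_b$ it suffices to look at a transverse disc. In each quadrant $\eta$ has the primitive $F=n\psi(u)+\varepsilon r^2\kappa(u)$, and $\partial_uF>0$ for small $r>0$. The levels $F=0$ and $F=n$ are the rays $u=-\frac12$ and $u=\frac12$. The levels in between are graphs $u(r)$, smooth up to $r=0$ by the implicit function theorem. So $\{|u|\le\frac12\}$ consists of four radial sectors. In the other four sectors $\eta=\varepsilon\,dH$, and the leaves are hyperbolas.

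(ii) Conditions (1) are open. Near $K_b$ we have $\eta(Y)=n\psi'(u)\,Yu+\varepsilon\,YH$. For $|u|\ge\frac18$, the first term is nonnegative and the second is positive when $r>0$. For $|u|\le\frac18$, the first has a positive lower bound and the second is $O(r^2)$. Hence $\eta(Y)>0$ for $0<r\le r_0$, with $r_0$ independent of $Y$. On the rest of $M_K$ use compactness. ∎

We use the contact theorems in the following form.

**Fact A** ([CDR, Theorem 1.1] and [CM, Theorem A]; see [CM, §2.2] and [CDHR, §§2–3] for the boundary behaviour). *Let $X$ be the Reeb field of a nondegenerate contact form on a closed 3-manifold $Q$. There are a link $K=K_r\sqcup K_b$ of periodic orbits, with $K_b$ hyperbolic, and a compact surface $S$ immersed in $Q_K$, meeting $\partial Q_K$ transversally along $\partial S$, such that:*

- *$S$ is transverse to the lifted flow, including along $\partial S$;*
- *the orbits missing $S$ are exactly the stable and unstable directions over $K_b$;*
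- *over each component of $K_r$, the meridians cross $\partial S$ transversally and always in the same direction.*

*If $X$ is strongly nondegenerate, one can take $K_b=\emptyset$.*

In the language of those papers, $S$ is a finite union of $\partial$-strong pages, or a $\partial$-strong Birkhoff section.

**Lemma 2.** *Such an $X$ has a book form with binding $K_r\sqcup K_b$.*

*Proof.* Take Floquet coordinates near $K_b$. Choose $r_0$ so that $r^{-2}XH>0$ on $E=\{r<r_0,\ |u|>\frac18\}$. The flow $\varphi^s$ gives a local diffeomorphism $\Phi:S\times\mathbb R\to Q_K$, $\Phi(p,s)=\varphi^s(p)$. For some $T$, the image of $S\times(-T,T)$ contains the compact set $Q_K\setminus E$.

Call a function of $s$ a *step* if it is nondecreasing, equals $0$ for $s\ll0$, and equals $1$ for $s\gg0$. Let $b_0$ be a step with $b_0'>0$ on $[-T,T]$.

Let $\partial_bS$ be the part of $\partial S$ over $K_b$. Along any orbit through $\partial_bS$, the function $u$ increases from $-1$ to $1$. So for $p$ near $\partial_bS$ we get a step $b_1(p,\cdot)$ by restricting $\psi(u(\Phi(p,s)))$ to a long fixed interval containing $[-T,T]$ and extending by constants. Let $\rho$ be a cutoff on $S$, equal to $1$ near $\partial_bS$, with support so small that $\Phi(\operatorname{supp}\rho\times[-T,T])\subset\{r<r_0\}$. Put
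$$b=\rho b_1+(1-\rho)b_0,\qquad \theta(q)=\sum_{\Phi(p,s)=q}b(p,s)\in\mathbb R/\mathbb Z .$$
Locally only finitely many terms are nonzero modulo $1$. So $\theta$ is smooth, and $X\theta\ge0$. It has three further properties.

- $X\theta>0$ off $E$. Write $q=\Phi(p,s)$ with $|s|<T$. Either $\rho(p)<1$ or $|u(q)|\le\frac18$, and in both cases $\partial_sb(p,s)>0$.
- $d\theta(\partial_\phi)\neq0$ over $K_r$. The flow permutes the meridians, so all nonzero contributions have the same sign.
- $d\theta=n\,d\psi(u)$ near the tori over $K_b$, where only $b_1$ contributes. Here $n\ge1$ is the number of times an orbit in the given quadrant meets $\partial S$.

Extend $H$ smoothly from $\{r\le r_0\}$ to $Q_K$. Then $d\theta+\varepsilon\,dH$ is a book form for small $\varepsilon>0$. ∎

To apply this on $N_c$ we close it up, as in [HT, CR], using Lerman's contact cut [L].

**Lemma 3.** *A compact contact manifold $(W,\alpha)$ with integrable boundary collars embeds, with its contact form, in a closed contact manifold $Q$. If $W$ is nondegenerate, or strongly nondegenerate, then $Q$ can be chosen likewise.*

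*Proof.* In a collar $\alpha=g(t)\cdot dz$. The contact condition says that $g(t)$ turns about the origin with nonzero angular speed. Prolong $g$ as such a curve so that it ends, along a straight segment, at a point of rational direction. In suitable coordinates near that end,
$$\alpha=A\,dy+r^2(B\,dx+C\,dy),\qquad AB\ne0 .$$
Reading $(r,2\pi x)$ as polar coordinates closes the collar with a solid torus.

If $W$ is nondegenerate, its collars contain no periodic orbits. Their slopes are then constant and irrational, so $g$ moves along a line. Prolong it along that line. The only new periodic orbits are the cores of the solid tori, which are elliptic with irrational rotation number. ∎

## 3. Crossing an integrable region

A *rational covector* is a form $p\,dx+q\,dy$ with $p,q\in\mathbb Q$. It is a book form, with empty binding, wherever it is positive on $v$.

**Lemma 4.** *Let $\gamma$ be a periodic orbit in the torus $t=t_0$. Let $a\ne b$ be rational covectors with $a(v(t_0))=b(v(t_0))>0$. For small $\delta$ there is a book form on $\{|t-t_0|\le2\delta\}$, with $K=K_r=\gamma$, that equals $a$ for $t\le t_0-\delta$ and $b$ for $t\ge t_0+\delta$.*

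*Proof.* Choose coordinates with $t_0=0$ and $\gamma=\{x=t=0\}$. Then $v=(v_1,v_2)$ with $v_1(t)=O(t)$, and $b-a=k\,dx$ with $k\in\mathbb Q\setminus\{0\}$.

Let $\chi(\tau)$ be nondecreasing, with $\chi=0$ for $\tau\le-1$, $\chi=1$ for $\tau\ge1$, $\chi(0)=\frac12$ and $\chi'(0)>0$. The function
$$G(x,\tau)=1-\chi(\tau)-\chi(\tau)e^{2\pi ix}$$
vanishes only at $(0,0)$, where its differential is invertible. So $\sigma=\frac1{2\pi}d\arg G$ is smooth on the blow-up and does not vanish along the meridian. It has integer periods, and equals $0$ for $\tau\le-1$ and $dx$ for $\tau\ge1$. Moreover $|\sigma(\partial_x)|\le C/|\tau|$ for $0<|\tau|\le2$.

Substitute $\tau=t/\delta$ and put $\eta=a+k\sigma$. Then
$$|\sigma(X)|\le \frac{C\delta}{|t|}\,|v_1(t)|=O(\delta).$$
By continuity this bound holds on the whole blow-up. Hence $\eta(X)=a(v(0))+O(\delta)>0$. ∎

**Lemma 5.** *Suppose that the slope is nonconstant on $T^2\times[0,1]$. Let $a,b$ be rational covectors with $a(v(0))>0$ and $b(v(1))>0$. Then there is a book form with $K_b=\emptyset$ that equals $a$ near $t=0$ and $b$ near $t=1$. Its binding consists of one orbit on each of finitely many twisting tori, and this orbit can be chosen freely on each torus.*

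*Proof.* We first pass from a covector $a'$ to a covector $b'$ inside an open interval on which $\vartheta'\ne0$ and both are positive on $v$. Choose $t_1<t_2$ in the interval at which $v$ has rational direction. The equations
$$c(v(t_1))=a'(v(t_1)),\qquad c(v(t_2))=b'(v(t_2))$$
define a rational covector $c$. For $t\in[t_1,t_2]$ the vector $v(t)$ lies in the cone spanned by $v(t_1)$ and $v(t_2)$, so $c(v(t))>0$. Apply Lemma 4 to pass from $a'$ to $c$ at $t_1$, and from $c$ to $b'$ at $t_2$. Skip a passage if its two covectors agree.

In general, choose $m\ge1$ interior points with $\vartheta'\neq0$ that divide $[0,1]$ into intervals on each of which $\int|\vartheta'|$ is small. On each closed interval choose a rational covector positive on $v$, taking $a$ on the first and $b$ on the last. Apply the first paragraph near each dividing point. ∎

## 4. Proof of (a) and (b)

Let $(\lambda,\omega)\in\mathcal B$, with a decomposition as in the definition of $\mathcal B$, or of $\mathcal B_s$ in case (b).

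**A book form for $X$.** Lemmas 2 and 3 give a book form on $N_c$, with $K_b=\emptyset$ in case (b). Its binding is nondegenerate, hence disjoint from the $U_i$. On each component of $N_0$, take the given closed form with the appropriate sign and perturb it to have rational periods. This defines a book form $\eta$ on $N$.

On a thin collar at either end of $U_i$, write $\eta=a+dP$, where $a$ is a rational covector. Averaging $\eta(X)>0$ over each torus gives $a(v)>0$. For a cutoff $\chi(t)$,
$$(a+d(\chi P))(X)=(1-\chi)\,a(X)+\chi\,\eta(X)>0 .$$
So we can pass from $\eta$ to $a$ on entering $U_i$. Take the two collars so thin that the slope is nonconstant between them, and fill in that part by Lemma 5.

On each piece, a common multiple of these forms is the differential of a circle-valued function. Across a gluing torus these functions differ by a constant. We absorb the constant by adding a function of $t$, which does not change the derivative along $X$.

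The result is a book form on $M$. Its binding consists of nondegenerate orbits and of one freely chosen orbit on each of finitely many twisting tori $T_j$.

**Nearby structures.** Let $(\lambda_n,\omega_n)\to(\lambda,\omega)$ in $C^1$ be SHS. Then $X_n\to X$ in $C^1$ and $f_n\to f$ in $C^0$. It suffices to prove the conclusion along a subsequence. Nondegenerate orbits persist by the implicit function theorem. We show that some orbit of each $T_j\subset U_i$ also persists.

First, $\int_{T_j}\omega_n=0$ for large $n$. Indeed, $f$ takes different values on two tori of $U_i$. Choose a function $\chi$ equal to $0$ near one value and to $1$ near the other. The form $\chi(f_n)\omega_n$ is closed, because $df_n\wedge\omega_n=0$. Stokes' theorem between the two tori gives the claim, since both are homologous to $T_j$.

Next we use the classical Poincaré–Birkhoff argument. Choose coordinates with $T_j=\{t=0\}$, $v_1(0)=0$ and $v_2(0)>0$. Near $T_j$, the return map of $X_n$ to $\{y=0\}$ is
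$$(x,t)\mapsto(x+p_n,\ t+q_n),\qquad (p_n,q_n)\to(v_1/v_2,\,0)\ \text{ in }C^1 .$$
Since $T_j$ is twisting, $C_n=\{p_n=0\}$ is a graph over the $x$-circle converging to $\{t=0\}$. Suppose that $q_n$ has no zero on $C_n$. Then $C_n$ and its image bound an annulus of nonzero $\omega_n$-area. Add the orbit segments from $C_n$ to its image, on whose union $\omega_n$ vanishes. This gives a cycle homologous to $T_j$ with nonzero $\omega_n$-integral, a contradiction.

So the return map has a fixed point on $C_n$. Along a subsequence, the resulting periodic orbits converge to an orbit in $T_j$. Choose these limits as the binding orbits of $\eta$ on the tori $T_j$.

The whole binding $K$ is now a limit of links $K_n$ of periodic orbits of $X_n$. The convergence is $C^2$, since $\ddot\gamma=DX_n\cdot X_n$ along such an orbit. Hence there are diffeomorphisms $\Psi_n\to\mathrm{id}$ in $C^2$ with $\Psi_n(K)=K_n$. The fields $\Psi_n^*X_n$ are tangent to $K$ and converge to $X$ in $C^1$. Lemma 1 proves (a) and (b). ∎

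## 5. Proof of (c)

To *cut* will mean to cut along finitely many disjoint tori $T^2\times\{t\}$, each in the interior of an integrable region. A piece is *fibred* if it carries a closed 1-form positive on $X$.

**Lemma 6.** *If $M$ can be cut into fibred pieces and integrable regions, then $(\lambda,\omega)$ is a $C^\infty$-limit of elements of $\mathcal B_s$.*

*Proof.* An integrable region whose slope varies by less than $\pi$ is fibred. After further cuts we may therefore assume that all pieces are fibred. This persists if we move the tori slightly and perturb the SHS slightly.

Take a short interval of $t$ near each cutting torus. We first create a twisting torus in it. If $f\equiv0$ on the interval, perturb $h$ with compact support. Otherwise perturb $g$ with compact support in $\{f\ne0\}$, so that it is not straight there, and set $h=g'/f$.

Next choose $F\not\equiv0$ supported where $\vartheta'\ne0$, with $\int Fh\,dt=0$. Replace $f$ by $f+\varepsilon F$ and $g$ by $g+\varepsilon\int^tFh$. This preserves $g'=fh$ and the slope. For generic small $\varepsilon$ we have both $f'\neq0$ and $\vartheta'\ne0$ on some thin slab.

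Take these slabs as the $U_i$, the complement of their open middle thirds as $N_0$, and $N_c=\emptyset$. ∎

We use two results that [CR] also uses.

**Fact B** ([CV, Theorem 4.1]). *After an arbitrarily $C^1$-small change of the stabilizing form $\lambda$, the manifold $M$ is covered by the interiors of finitely many disjoint integrable regions and of a compact invariant submanifold on which $f$ is locally constant.*

**Fact C** (Kupka–Smale; [R], see [CM, §1]). *Strongly nondegenerate contact forms are $C^\infty$-dense among the contact forms on a closed 3-manifold.*

Apply Fact B. If $f\equiv0$, take $N_0=M$. If $f$ is a nonzero constant $c$, approximate $\lambda$ by a form $\alpha$ from Fact C and take $(\alpha,d\alpha/c)$, with $N_c=M$.

Otherwise cut near the ends of the integrable regions. Apart from integrable pieces, we get connected pieces $W$ with nonempty boundary, integrable collars, and $f$ equal to a constant $c$. If $c=0$, then $\lambda$ shows that $W$ is fibred.

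If $c\neq0$, then $(\lambda,\omega)=(\alpha,d\alpha/c)$ on $W$ for a contact form $\alpha$. Any $C^2$-small change of $\alpha$ supported in the interior of $W$ gives a $C^1$-small change of the SHS. So (c) follows from Lemma 6 and the next proposition.

**Proposition 7.** *Let $(W,\alpha)$ be a compact connected contact manifold with nonempty boundary and integrable collars. After an arbitrarily $C^2$-small change of $\alpha$ supported in the interior, $W$ can be cut into fibred pieces and integrable regions.*

## 6. Proof of Proposition 7

We identify a periodic orbit with the invariant measure given by time along it. We quote three results.

- **Irie [I].** On a closed connected contact 3-manifold, for $C^\infty$-generic $\rho$, the contact volume of $e^\rho\alpha$ is a weak limit of finite positive combinations of periodic Reeb orbits.
- **The twist theorem [Mo, H].** A Diophantine invariant circle of an integrable twist map persists, as a smooth $C^1$-close circle, under $C^\infty$-small exact area-preserving perturbations.
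- **Zero volume [AB, Proposition 4.1].** A compact hyperbolic set of a smooth volume-preserving flow on a closed connected 3-manifold has zero volume, unless the flow is Anosov.

Protecting equidistributed orbits by invariant tori, in Step 1, is also the method of [CEP]. Step 2 is a version of the dichotomy of Newhouse and Mañé [N, Ma]. Obtaining sections from equidistribution, in Step 3, is an idea of [CDHR].

**Step 1: equidistribution.** Perturb $g$ to create twisting tori in each collar, and cut off the outer parts as integrable pieces. We may then assume that each collar is $T^2\times[0,3]$, with boundary at $t=3$, and that $t=1$ is twisting and Diophantine. We take the collars so thin that $g(1)\cdot v(t)>0$ throughout.

Embed $W$ in a closed manifold $Q$ by Lemma 3, and apply Irie's theorem with $\rho$ small. The tori $t=1$ persist as nearby graphs, which bound an invariant domain $W'\subset W$. Cut off $\rho$ within $2<t<3$, and call the resulting form and field $\alpha$ and $X$ again.

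The flow in $W'$ is unaffected by the cutoff, and $\partial W'$ has zero volume. So there are finite positive combinations $\Gamma_n$ of periodic orbits in $W'$ with
$$\Gamma_n\to\mu:=1_{W'}\,\alpha\wedge d\alpha .$$

Let $\beta$ be the pullback of $\alpha$ by the retraction $W\to W'$ along $\partial_t$. It is continuous because $\alpha(\partial_t)=0$. Since $d\alpha$ vanishes on invariant tori, $d\beta=\iota_X\mu$ as currents. Outside $W'$ the form $\beta$ is close to $g(1)\cdot dz$. Hence $\beta(X)>0$ on $W$.

**Step 2: discarding uniformly hyperbolic orbits.** Fix a small $\varepsilon>0$ and a complex structure $J$ on $\xi=\ker\alpha$ compatible with $d\alpha$. Call a periodic orbit *flexible* if, for some $|s|\le\varepsilon$, adding $sJ$ to the linearized equation on $\xi$ makes the monodromy elliptic, meaning $|\mathrm{trace}|<2$.

Suppose that $\gamma$ is not flexible. For each $|s|\le\varepsilon$ the monodromy then has a real eigenline, so by continuity its rotation number is independent of $s$. Choose invariant line fields $\ell_\pm$ along $\gamma$ for $s=\pm\varepsilon$. The angle $\Delta$ from $\ell_-$ to $\ell_+$ is a periodic real function, and
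$$|\dot\Delta-2\varepsilon|\le C|\sin\Delta|,$$
with $C$ independent of $\gamma$. Thus $\Delta$ could cross $\pi\mathbb Z$ only upwards, so it never meets $\pi\mathbb Z$. At its extrema, and therefore everywhere, $|\sin\Delta|\ge2\varepsilon/C$.

The true linearized flow enters the cone from $\ell_-$ to $\ell_+$ across both sides with angular speed $\varepsilon$. All these bounds are independent of $\gamma$. By the cone criterion and area preservation, the closure of the union of the nonflexible orbits is a hyperbolic set.

This closed set has zero volume, since a flow with an integrable region is not Anosov. Its $\Gamma_n$-mass therefore tends to zero. We may thus assume that every orbit in $\Gamma_n$ is flexible.

**Step 3: a closed form.** We construct links $L_n$ of flexible orbits and continuous closed forms $\eta_n$ on $W\setminus L_n$ such that
$$\eta_n(X)\to\beta(X)\ \text{uniformly},\qquad |\eta_n|\le \frac{e_n}{\operatorname{dist}(\cdot,L_n)}+C_n,\quad e_n\to0. \tag{2}$$

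Cover $W$ by finitely many flow boxes of $Q$, with transverse coordinates in $\mathbb C$ oriented by $d\alpha$. Let $B_i$ be the open vertex stars of a much finer triangulation of $W$. To each $B_i$ assign a box containing it well inside, with transverse coordinate $\pi_i$, and a cutoff $\chi_i$ equal to $1$ near $\pi_i(\overline{B_i})$.

Let $\nu$ be a finite linear combination of $\mu$ and periodic orbits. It induces a transverse measure $\nu_i$ in each box. On $B_i$ put
$$\sigma_i=\frac1{2\pi}\int\chi_i(\zeta)\,d\arg(\pi_i-\zeta)\;d\nu_i(\zeta).$$
This form is continuous off the orbits occurring in $\nu$. It satisfies $\sigma_i(X)=0$ and $d\sigma_i=\iota_X\nu$.

On $B_i\cap B_j$ write $\pi_j=\tau\circ\pi_i$, where $\tau$ is an orientation-preserving embedding of a closed disc. Separate the $\zeta$ near $\pi_i(B_i\cap B_j)$ by a cutoff $\chi_{ij}$. We obtain $\sigma_j-\sigma_i=dG_{ij}$, with
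$$G_{ij}=\frac1{2\pi}\int\chi_{ij}(\zeta)\,\arg\frac{\tau(\pi_i)-\tau(\zeta)}{\pi_i-\zeta}\,d\nu_i(\zeta)+R_{ij}.$$
Here $R_{ij}$ comes from the remaining $\zeta$. It consists of integrals of smooth kernels against $\nu_i$ and $\nu_j$, since $B_i\cap B_j$ is contractible. The displayed argument has a bounded branch that is continuous off the diagonal, because $\tau$ is an orientation-preserving embedding. We use this formula for $i<j$ and set $G_{ji}=-G_{ij}$.

Take $\nu=\Gamma_n-\mu$. Then $G_{ij}\to0$ uniformly. Away from the diagonal this follows from weak convergence. Near the diagonal the kernel is bounded, and small transverse discs have uniformly small mass for large $n$, because $\mu$ has no transverse atoms. For the same reason the largest coefficient of $\Gamma_n$ tends to zero.

The constants $G_{ij}+G_{jk}+G_{ki}$ form a Čech cocycle representing, up to sign, the class of $\iota_X\nu$ in $H^2(W;\mathbb R)$. As $\iota_X\mu=d\beta$, the classes $[\Gamma_n]$ tend to zero. Among the orbits occurring in the $\Gamma_n$, choose finitely many whose classes span all the others. Subtracting a combination of them with coefficients tending to zero, we arrange $[\Gamma_n]=0$. The preceding limits are unaffected.

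The cocycles are now coboundaries tending to zero in a finite-dimensional space. So adding constants that tend to zero gives $G_{ij}+G_{jk}+G_{ki}=0$.

Let $\rho_j$ be a partition of unity subordinate to the $B_j$. The expression
$$\eta_n=\beta+\sigma_i+d\sum_j\rho_jG_{ij}=\beta+\sum_j\rho_j\sigma_j+\sum_jG_{ij}\,d\rho_j$$
does not depend on $i$. It is closed off the support $L_n$ of $\Gamma_n$. The last formula gives (2), since $\sigma_j(X)=0$ and the singular part of $\sigma_j$ along an orbit is its coefficient times an angular form.

**Step 4: integrable tubes.** Let $r$ be the distance to $L_n$ in the metric $\alpha^2+d\alpha(\cdot,J\cdot)$. Let $\chi$ be a cutoff equal to $1$ near $0$ and to $0$ beyond $1$. Near each component $\gamma$ of $L_n$, multiply $\alpha$ by
$$1-\tfrac s2\,\chi(r/\delta)\,r^2,$$
where $s$ is given by the flexibility of $\gamma$. This preserves $\gamma$ and adds $sJ$ to its linearized equation, so $\gamma$ becomes elliptic. For small $\delta$ the change has $C^2$-norm at most $C\varepsilon$, with $C$ independent of $n$.

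Choose a symplectic framing of $\xi$ along $\gamma$ in which the linearized flow is a uniform rotation. The contact neighbourhood theorem gives coordinates $(y,w)\in\mathbb R/\mathbb Z\times\mathbb C$ with this framing, in which
$$\alpha=\bigl(A+B|w|^2+O(|w|^3)\bigr)\bigl(dy+|w|^2\,d\arg w\bigr).$$
Cutting off the cubic remainder in a much thinner tube is an arbitrarily $C^2$-small change. It makes a punctured neighbourhood of $\gamma$ integrable.

The final Reeb field $X'$ equals $X$ outside $\{r\le\delta\}$, and $|X'-X|\le C\varepsilon r$. By (2),
$$|\eta_n(X'-X)|\le C\varepsilon(e_n+C_n\delta).$$
Take $n$ large and then $\delta$ small. Then $\eta_n(X')>0$ on $W\setminus L_n$.

Cut out a thin invariant solid torus around each $\gamma$. These solid tori are fibred by $dy$. On the remaining compact piece, approximate $\eta_n$ uniformly by a smooth closed form. That piece is therefore fibred too. This proves Proposition 7 and the theorem. ∎
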